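\documentclass{siamltex}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\bs}{\mathbf{s}}

\title{A short reconstruction of a conformally Euclidean metric from
diffraction travel times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Hoop, Holman, Iversen, Lassas and Ursin proved that a wave speed in $\R^n$
can be recovered near a ray, in Cartesian coordinates and past conjugate
points, from the shape operators of diffracted wavefronts. We give a short proof
of their theorem. The metric in normal coordinates was previously obtained by
solving a nonlinear system of differential equations. We show that it is an
explicit rational expression in the measured shape operator and its first
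derivative with respect to travel time. The passage to Cartesian coordinates then
consists of a Riccati equation, a linear equation and a quadrature along each ray
when $n\geq 3$, and of the continuation of a holomorphic function when $n=2$.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{}{A short reconstruction of a conformally Euclidean metric}

\section{Introduction}

Let $v$ be a smooth positive wave speed on $\R^n$, $n\geq2$, which is unknown
in a region $M$ with open complement. Travel times are lengths in the metric
$g=v^{-2}\mathbf{e}$, where $\mathbf{e}$ is the Euclidean metric, and we assume
that $g$ is complete. The problem of Dix~\cite{dix} is to find $v$ from the
curvature, observed outside $M$, of the wavefronts sent out by point diffractors.
Dix treated speeds that depend on depth alone. De Hoop, Holman, Iversen, Lassas
and Ursin~\cite{source} treated general $v$, in two steps. Their first step finds
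$g$ in normal coordinates. It rests on~\cite{companion}, where the curvature along
a ray is extracted from a nonlinear system for the inverse shape operator and
three of its derivatives. That system depends on two times, is coupled to its own
values on the diagonal, and has to be restarted on short intervals. De Hoop,
Ilmavirta and Lassas~\cite{finsler} simplified this step, and extended it to
Finsler metrics, by using instead a system for Jacobi fields that can be solved
along the whole ray. The second step of~\cite{source} passes to Cartesian
coordinates. It uses a system of $n+3n^2+n^3$ ordinary differential equations if
$n\geq3$, and unique continuation for an elliptic equation if $n=2$.

The main point of this paper is that the first step requires no differential
equation to be solved: the metric is given by formula (\ref{metric}) below. The
formula comes from a Wronskian identity, (\ref{wronski}), which is not new. It
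is classical in the study of Jacobi fields; see Green~\cite{green} and Eschenburg
and O'Sullivan~\cite{EO}. In seismology, a form of it underlies the relation
between Dix velocities and geometrical spreading used by Cameron, Fomel and
Sethian~\cite{CFS} and by Iversen and Tygel~\cite{IT}. Our contribution is to
observe that it replaces the systems of~\cite{companion,finsler} entirely, and
to shorten the second step. There we keep two ideas of~\cite{source}: the
curvature determines the Hessian of $\log v$ when $n\geq3$, and a conjugate point
can be passed by moving the center of the normal coordinates. We implement the
first through the equation familiar from the proof of the Weyl--Schouten theorem,
so that parallel frames and their derivatives no longer have to be computed.

We now describe the data, following the notation of~\cite{source}. Let $\sigma$
be a unit speed geodesic, and suppose that $t>0$ is not conjugate to $0$ along
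$\sigma$. The geodesics of length $t$ that leave $\sigma(t)$ in directions close
to $-\dot\sigma(t)$ end on a hypersurface through $\sigma(0)$, the \emph{front of
radius $t$ along $\sigma$}. Their final velocities form a unit normal field
$\nu$ on it. The \emph{shape operator} of the front at $\sigma(0)$ is the map
$X\mapsto\nabla_X\nu$ on $\dot\sigma(0)^\perp$.

Fix $x_0\notin M$ and a $g$-unit vector $\eta_0$ at $x_0$, and let $\gamma$ be the
geodesic with these initial data. Let $I=(T_1,T_2)$ be a bounded interval of
positive times, none of them conjugate to $0$ along $\gamma$. For $t_0\in I$,
let $\Sigma_{0,t_0}\subset\R^n\setminus M$ be a small piece of the front of radius
$t_0$ along $\gamma$, with coordinates $\hx\in U\subset\R^{n-1}$ centered at
$x_0$. Let $\gamma^{t_0}_{\hx}$ be the geodesic that leaves the point of
$\Sigma_{0,t_0}$ with coordinates $\hx$ with velocity $-\nu$, and put
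\[
  \Psi_{t_0}(\hx,r)=\gamma^{t_0}_{\hx}(r).
\]
Thus $\Psi_{t_0}(0,r)=\gamma(r)$ and $\Psi_{t_0}(\hx,t_0)=\gamma(t_0)$, and $t_0$
is not conjugate to $0$ along any $\gamma^{t_0}_{\hx}$. We write
$\bs(\hx,t_0;0,t)$ for the matrix, in the basis
$\p/\p\hx^1,\ldots,\p/\p\hx^{n-1}$, of the shape operator of the front of radius
$t$ along $\gamma^{t_0}_{\hx}$. As in~\cite{source}, the pair $(x_0,\eta_0)$ and
the parametrized surfaces $\Psi_{t_0}(\cdot,0)$, to which these matrices refer,
are known.
\medskip

\begin{theorem}\label{thm}
Suppose that $v$ is known in a neighborhood of $x_0$ and that, for each
$t_0\in I$ and $\hx\in U$, the matrix $\bs(\hx,t_0;0,t)$ is known for all but
finitely many $t\in(0,t_0)$. Then one can recover, in Cartesian coordinates, the
ray $\gamma|_{[0,T_2)}$ and the speed $v$ in a neighborhood of $\gamma([0,T_2))$.
If $n\geq3$, the only equations to be solved are ordinary differential equations
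along rays of $g$.
\end{theorem}
\medskip

This is the main theorem, Theorem~1.1, of~\cite{source}.\footnote{The statement
in the arXiv version of~\cite{source} lets $t_0$ range over ``an open subinterval
of $I$''. We read this as $I$ itself, as the proof given there does. Any
subinterval with right endpoint $T_2$ would do as well; with a smaller right
endpoint the rays in the data stop short of $\gamma(T_2)$.} There $v$ is given on
a set $W\setminus M$, which is a neighborhood of $x_0$, and the omitted values of
$t$ are conjugate times, which are finite in number. Conjugate points along
$\gamma$ and self-intersections of $\gamma$ are allowed. The second theorem
of~\cite{source}, on boundary travel times, is derived there from the first by a
separate reduction, which we do not revisit.

Section~\ref{sec:prelim} lists the textbook facts that we use; no result
of~\cite{source,companion,finsler} is needed. Section~\ref{sec:step1} proves the
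formula for the metric. Sections~\ref{sec:step2} and~\ref{sec:2d} treat the
passage to Cartesian coordinates for $n\geq3$ and $n=2$. Theorem~\ref{thm} is
proved in section~\ref{sec:proof}, and section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Jacobi fields}

Let $\sigma$ be a unit speed geodesic. In a parallel orthonormal frame of
$\dot\sigma^\perp$, the normal Jacobi fields are the solutions of
\begin{equation}\label{jacobi}
  y''+\mathbf{r}\,y=0,
\end{equation}
where the curvature matrix $\mathbf{r}$ is symmetric. Hence the Wronskian
$Y^TZ'-(Y')^TZ$ of any two matrix solutions is constant. Two distinct times are
conjugate if a nonzero solution vanishes at both. A bounded interval contains
only finitely many times conjugate to a given one \cite[\S15]{milnor}.

Let $t>0$ be not conjugate to $0$, and let $S(t)$ be the shape operator of the
front of radius $t$ along $\sigma$, written in the same frame. For every solution
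of (\ref{jacobi}),
\begin{equation}\label{shape}
  y(t)=0\quad\Longrightarrow\quad y'(0)=-S(t)\,y(0).
\end{equation}
Indeed, such a $y$ is the variation field of
$\alpha(s,r)=\exp_{\sigma(t)}((t-r)\xi(s))$ for some curve $\xi$ of unit vectors
with $\xi(0)=-\dot\sigma(t)$. Differentiating
$\p_r\alpha(s,0)=-\nu(\alpha(s,0))$ covariantly at $s=0$ gives (\ref{shape}).

\subsection{Conformal changes}

Let $h$ be a Riemannian metric with connection $\nabla$, Ricci tensor $Ric$ and
scalar curvature $scal$, and let $\widetilde h=e^{2f}h$. For a vector $X$ and a
one-form $\theta$ one has \cite[Theorem 1.159]{besse}
\begin{align}
  \widetilde\nabla_X\theta&=\nabla_X\theta-\dd f(X)\,\theta-\theta(X)\,\dd f
      +\langle \dd f,\theta\rangle_h\,h(X,\cdot),\label{conn}\\
  \widetilde{Ric}&=Ric-(n-2)K-(\mathrm{tr}_hK)\,h,\label{ric}
\end{align}
where $K=\nabla\dd f-\dd f\otimes\dd f+\frac12|\dd f|_h^2\,h$. If $\widetilde h$
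is flat, the trace of (\ref{ric}) gives $scal=2(n-1)\,\mathrm{tr}_hK$. If also
$n\geq3$, it follows that $K$ is the Schouten tensor $P$ of $h$, that is,
\begin{equation}\label{schouten}
  \nabla\dd f=P+\dd f\otimes\dd f-\tfrac12|\dd f|_h^2\,h,
  \qquad P=\frac1{n-2}\Big(Ric-\frac{scal}{2(n-1)}\,h\Big).
\end{equation}

\section{Reconstruction procedure -- Step 1: A formula for the metric}
\label{sec:step1}

In this and the next two sections we fix $t_0\in I$ and write $\Psi=\Psi_{t_0}$.
Only small $\hx$ will matter, so we shrink $U$ to a ball centered at $0$ such that
$v$ is known near $\Psi(U\times\{0\})$. The initial data of the rays
$\gamma^{t_0}_{\hx}$ are then known, and so is the matrix
$\mathring g=\mathring g(\hx)$ of the metric induced on $\Sigma_{0,t_0}$. The
tensor
\[
  h=h_{t_0}=\Psi^*g
\]
is smooth on $U\times\R$. It is nondegenerate exactly where $\Psi$ is a local
diffeomorphism.
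\medskip

\begin{proposition}\label{prop:metric}
We have $h=\dd r^2+\sum_{j,k<n}h_{jk}\,\dd\hx^j\dd\hx^k$. Fix $\hx\in U$, write
$\bs(t)=\bs(\hx,t_0;0,t)$, and let $0<r<t_0$. If $r$ is not conjugate to $0$
along $\gamma^{t_0}_{\hx}$, then $\bs'(r)$ is invertible and
\begin{equation}\label{metric}
  \big(h_{jk}(\hx,r)\big)
  =-\big(\bs(r)-\bs(t_0)\big)^T\,\mathring g\;\bs'(r)^{-1}\,
     \big(\bs(r)-\bs(t_0)\big).
\end{equation}
The data therefore determine $h$ on all of $U\times(0,t_0)$. Moreover, $h$ is
nondegenerate at $(\hx,r)$ if $r$ is not conjugate to $t_0$ along
$\gamma^{t_0}_{\hx}$.
\end{proposition}
\medskip

\begin{proof}
Take $\sigma=\gamma^{t_0}_{\hx}$, and let $A$ and $B$ be the matrix solutions of
(\ref{jacobi}) with $A(0)=B'(0)=\Id$ and $A'(0)=B(0)=0$. If $t>0$ is not conjugate
to $0$, then $B(t)$ is invertible and the solution $A-B\,B(t)^{-1}A(t)$ vanishes at
$t$. By (\ref{shape}), $S(t)=B(t)^{-1}A(t)$. In particular $S$ is smooth where it is
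defined, and $A=BS$. The Wronskians give $B^TB'=(B')^TB$ and
\begin{equation}\label{wronski}
  -\Id=B^TA'-(B')^TA=B^T(B'S+BS')-(B')^TBS=B^TB\,S'.
\end{equation}

The fields $\p\Psi/\p\hx^j$ along $\sigma$ are Jacobi fields. They are orthogonal
to the unit vector $\dot\sigma=\p_r\Psi$ at $r=0$ and vanish at $r=t_0$, so they
are orthogonal to it for all $r$. This gives the form of $h$, with
$(h_{jk})=Y^TY$, where the columns of $Y(r)$ are these fields in the parallel
frame. Put $E=Y(0)$, so that $\mathring g=E^TE$ and $SE=E\bs$. By (\ref{shape}),
$Y'(0)=-S(t_0)E$. Hence, for $r$ not conjugate to $0$,
\[
  Y(r)=\big(A(r)-B(r)S(t_0)\big)E=B(r)\,E\,\big(\bs(r)-\bs(t_0)\big).
\]
By (\ref{wronski}), $E^TB^TBE=-E^T(S')^{-1}E=-\mathring g\,(\bs')^{-1}$, and
(\ref{metric}) follows.

The matrix $\bs(t_0)$ is the limit of $\bs(t)$ as $t\uparrow t_0$. So
(\ref{metric}) gives $h(\hx,r)$ from the data for all but finitely many
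$r\in(0,t_0)$, and continuity gives the remaining values. Finally, if $Y(r)w=0$
with $w\neq0$, then $Yw$ is a nonzero solution of (\ref{jacobi}) vanishing at $r$
and at $t_0$, so these times are conjugate.
\end{proof}
\medskip

\begin{remark}
{\rm The proof applies to any Riemannian metric. On the unit sphere, for example,
$\bs(t)=(\cot t)\,\Id$, and (\ref{metric}) gives
$(h_{jk})=\mathring g\,\sin^2(t_0-r)/\sin^2t_0$, as it should. The poles of $\bs$
cancel.}
\end{remark}

\section{Reconstruction procedure -- Step 2: Cartesian coordinates for $n\geq3$}
\label{sec:step2}

We regard $\Psi=(\Psi^1,\ldots,\Psi^n)$ as an $\R^n$-valued function. Since the
rays have unit speed for $g$,
\begin{equation}\label{speed}
  v(\Psi(\hx,r))=|\p_r\Psi(\hx,r)|_{\mathbf e}.
\end{equation}
So it is enough to find $\Psi$. (This way of reading off the speed is standard in
the boundary control method; see, e.g., \cite{HKO}.)

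A \emph{regular box} is a set $Q=U'\times J$ on which $h$ is nondegenerate, where
$U'\subset U$ is an open ball centered at $0$ and $J\subset(0,t_0)$ is an open
interval. On such a box $\Psi$ is a local diffeomorphism, so $\Psi(Q)$ is open.
\medskip

\begin{proposition}\label{prop:ode}
Let $n\geq3$ and let $Q=U'\times J$ be a regular box. Suppose that $\Psi$ is known
on $U'\times J'$ for some nonempty open interval $J'\subset J$. Then $\Psi$ is
found on $Q$ by solving, for each $\hx\in U'$, ordinary differential equations in
$r$ whose coefficients are computed from $h$.
\end{proposition}
\medskip

\begin{proof}
Put $f=\log|\p_r\Psi|_{\mathbf e}$, $\omega=\dd f$ and $\theta^i=\dd\Psi^i$. By
(\ref{speed}), $e^{2f}h=\Psi^*\mathbf e$. This metric is flat on $Q$, and the forms
$\theta^i$ are parallel for it. Insert $\p_r$ in (\ref{schouten}) and
(\ref{conn}), and use $h(\p_r,\cdot)=\dd r$. With $\nabla$ and $P$ taken for $h$,
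we obtain
\begin{equation}\label{system}
\begin{aligned}
  \nabla_{\p_r}\omega&=P(\p_r,\cdot)+\omega(\p_r)\,\omega
       -\tfrac12|\omega|_h^2\,\dd r,\\
  \nabla_{\p_r}\theta^i&=\omega(\p_r)\,\theta^i+\theta^i(\p_r)\,\omega
       -\langle\omega,\theta^i\rangle_h\,\dd r,\\
  \p_r\Psi^i&=\theta^i(\p_r).
\end{aligned}
\end{equation}
In the coordinates $(\hx,r)$, with $r$ as the $n$th coordinate,
$(\nabla_{\p_r}\omega)_k=\p_r\omega_k-\Gamma^l_{nk}\omega_l$, where $\Gamma^l_{mk}$
are the Christoffel symbols of $h$, and likewise for $\theta^i$. So for fixed
$\hx$, (\ref{system}) is a closed system of ordinary differential equations for
$\omega$, $\theta^i$ and $\Psi^i$. It is polynomial in the unknowns, with smooth
coefficients computed from $h$. The values of the unknowns at any $r\in J'$ are
obtained from $\Psi|_{U'\times J'}$. The resulting initial value problem has at most
one solution, and the true $(\omega,\theta^i,\Psi^i)$ is a solution on all of $J$.
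\end{proof}
\medskip

The system is triangular. Its first line is a Riccati equation for $\omega$ alone,
its second line is then linear, and its third is a quadrature.

\section{Two-dimensional case}\label{sec:2d}

Let $n=2$ and identify $\R^2$ with $\mathbb C$. On a regular box $Q$ we have
$h=\dd r^2+\varphi^2\dd\hx^2$, with $\varphi>0$ known. The nonzero vectors
$\p_{\hx}\Psi$ and $\p_r\Psi$ are orthogonal and their lengths have ratio
$\varphi$, for $g$ and hence for $\mathbf e$. Therefore $w=\Psi$ solves the
Cauchy--Riemann equation
\begin{equation}\label{CR}
  \p_{\hx}w=\epsilon\,\mathrm i\,\varphi\,\p_rw,
\end{equation}
with a sign $\epsilon=\pm1$ that is constant on the connected set $Q$.
\medskip

\begin{proposition}\label{prop:2d}
Let $n=2$ and let $Q=U'\times J$ be a regular box. Suppose that $\Psi$ is known
on $U'\times J'$ for some nonempty open interval $J'\subset J$. Then $\epsilon$ is
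known, and $\Psi$ is the only $C^1$ solution of {\rm(\ref{CR})} on $Q$ with the
given values on $U'\times J'$.
\end{proposition}
\medskip

\begin{proof}
The sign is read off on $U'\times J'$. Let $w$ be the difference of two solutions
with the given values. Since $w$ and $\Psi$ both satisfy (\ref{CR}), we have
$\dd w=(\p_rw/\p_r\Psi)\,\dd\Psi$. Thus $w\circ\Psi^{-1}$ is holomorphic for every
local inverse of $\Psi$. By the identity theorem, the interior of the zero set of
$w$ is closed in $Q$. It contains $U'\times J'$, so it is all of $Q$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Call a time $a>0$ \emph{reached} if $\gamma|_{[0,a]}$ has been recovered, together
with $v$ on an open set containing $\gamma([0,a])$. It suffices to reach an
arbitrary $T\in(0,T_2)$. Since $v$ is known near $x_0$, solving the geodesic
equation there shows that some $a_0\in(0,T)$ is reached.

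Let $c\in[a_0,T]$. Only finitely many times in $I$ are conjugate to $c$ along
$\gamma$, so some $t_0\in I$ with $t_0>T$ is not. By
Proposition~\ref{prop:metric}, $h_{t_0}(0,r)$ is nondegenerate at $r=c$, and hence
for $r$ near $c$. By compactness there are a partition $a_0<a_1<\cdots<a_m=T$ and
times $\tau_0,\ldots,\tau_{m-1}\in I\cap(T,T_2)$ such that $h_{\tau_k}$ is
nondegenerate on $\{0\}\times[a_k,a_{k+1}]$. These choices can be made from the
data, because Step~1 gives every $h_{t_0}$.

Suppose that $a_k$ is reached, with $v$ known on the open set
$N\supset\gamma([0,a_k])$. Take $t_0=\tau_k$, and choose a regular box
$Q=U'\times J$ containing $\{0\}\times[a_k,a_{k+1}]$. By continuity, after
shrinking $U'$, there is $b\in J$ with $b>a_k$ and
$\Psi_{t_0}(U'\times[0,b])\subset N$. Solving the geodesic equation in $N$ from the
known initial data thus gives $\Psi_{t_0}$ on $U'\times(a_k,b)$.
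Proposition~\ref{prop:ode} if $n\geq3$, or Proposition~\ref{prop:2d} if $n=2$, now
gives $\Psi_{t_0}$ on $Q$. In particular it gives $\gamma=\Psi_{t_0}(0,\cdot)$ on
$[a_k,a_{k+1}]$, and (\ref{speed}) gives $v$ on the open set
$\Psi_{t_0}(Q)\supset\gamma([a_k,a_{k+1}])$. So $a_{k+1}$ is reached, and after $m$
steps $T$ is reached.

For $n\geq3$, the only equations solved were the geodesic equation and
(\ref{system}). Both are ordinary differential equations along the rays
$\gamma^{t_0}_{\hx}$.
\endproof

\section{Conclusion}\label{sec:conc}

In normal coordinates, Dix's problem is solved by differentiating the data once,
as in Dix's own formula for a layered medium. The curvature, which
\cite{source,companion} recover first, can be computed afterwards from the metric.
What remains is to continue a conformal map into $\R^n$. For $n\geq3$ this takes
$n^2+2n$ scalar equations along each ray, that is, $15$ in place of $57$ when
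$n=3$. For $n=2$ it is analytic continuation, so the instability noted
in~\cite{source} remains. Finally, the proof shows that the data are needed only for
an increasing sequence of radii $t_0\in I$ tending to $T_2$.

\end{document}
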